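\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\def\la{\lambda}
\def\si{\sigma}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\ep{\varepsilon}
\def\Inc{\operatorname{Inc}}

\begin{document}

\title[Uniform estimates for fully packed loop configurations]
{Uniform estimates for the number of fully packed loop configurations
with a given associated matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The number of fully packed loop configurations in which two fixed
matchings are separated by $m$ nested arches is a polynomial in $m$,
with leading term given by the hook formula. We estimate this number
uniformly in the two matchings. On a grid of size $n$, it is asymptotic
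to a product of two numbers of increasing tableaux whenever the two
Ferrers diagrams have $o(n)$ cells, and this range is optimal. If $m$
exceeds a constant multiple of the size of the matchings, then the hook
term is an upper bound, and it is asymptotically exact if and only if the
hook lengths add up to $o(n)$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the number of fully packed loop
configurations that have a prescribed matching. These numbers refine the
enumeration of alternating sign matrices. By the Razumov--Stroganov
correspondence, proved by Cantini and Sportiello \cite{CS}, they are also
the coordinates of the groundstate of the dense $O(1)$ loop model.

We recall the definitions. Take the square grid with $n\times n$ vertices
and $4n$ external edges. A \emph{fully packed loop configuration}
(FPL configuration) is a set of edges which contains every second
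external edge and meets each vertex twice. Its paths pair up the $2n$
occupied external edges into a non-crossing matching $\pi$. Let $A_\pi$
be the number of configurations with matching $\pi$. Wieland \cite{Wi}
showed that $A_\pi$ does not change when $\pi$ is rotated.

Let $X$ and $Y$ be non-crossing matchings with $d$ and $e$ arches, and let
$\la$ and $\mu$ be their Ferrers diagrams (see Section~\ref{sec:match}).
We write $A_{X,Y}(m)$ for $A_\pi$ when $\pi$ consists of $X$ and $Y$,
separated by $m$ nested arches. Throughout,
\[
n=d+e+m\ge1,\qquad s=|\la|+|\mu|,
\]
and $H_\la$ is the product of the hook lengths of $\la$.
Zuber \cite[Conj.~6 and~7]{Zu} conjectured that $A_{X,Y}(m)$ is a
polynomial in $m$ of degree $s$, with
\begin{equation}\label{eq:zuber}
A_{X,Y}(m)\sim\frac{n^s}{H_\la H_\mu}
\qquad\text{as $m\to\infty$, for fixed $X$ and $Y$.}
\end{equation}
Caselli, Krattenthaler, Lass and Nadeau \cite{CKLN} proved this for empty
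$Y$, and for arbitrary $Y$ if $m$ is large. Aigner \cite{Ai} showed that
the polynomial is valid for all $m\ge0$. For empty $Y$, Fonseca and
Zinn-Justin \cite{FZ} obtained the analogous result for the loop model,
and Fonseca and Nadeau \cite{FN} computed the second coefficient. The
values of the polynomial at negative integers are studied in \cite{FN,Fo}.

In all these results the matchings are fixed while $m$ grows. To our
knowledge, the lower order terms have not been bounded uniformly in $X$
and $Y$. Our purpose is to do so, and to find out how fast $X$ and $Y$ may
grow.

It turns out that there is a better main term than the one in
\eqref{eq:zuber}. An \emph{increasing tableau} is a filling of a Ferrers
diagram which increases strictly along rows and columns. Let $\Inc(\la,N)$
be the number of increasing tableaux of shape $\la$ with entries in
$\{1,\dots,N\}$. It is given by the determinant \eqref{eq:det} below.

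\begin{thm}\label{thm:A}
There is an absolute constant $C_0$ with the following property. Let $X$
and $Y$ be any non-crossing matchings, let $m\ge0$, and let $r$ be the
total number of rows and columns of $\la$ and $\mu$ which have more than
$n/C_0$ cells. Then
\begin{equation}\label{eq:A}
\left|\frac{A_{X,Y}(m)}{\Inc(\la,n-1)\,\Inc(\mu,n-1)}-1\right|
\le\exp\left(C_0\Big(\frac{s^2}{n^2}+rn\Big)\right)-1.
\end{equation}
In particular, uniformly for $s\le n/C_0$,
\begin{equation}\label{eq:A2}
A_{X,Y}(m)=\Inc(\la,n-1)\,\Inc(\mu,n-1)\,\big(1+O(s^2/n^2)\big).
\end{equation}
\end{thm}

Note that $r=0$ as soon as $m\ge C_0\max(d,e)$. The error term in
\eqref{eq:A2} is best possible, and so is the range $s=o(n)$ in which it
tends to zero; see \eqref{eq:rows}. For $s$ larger than a constant
multiple of $n$, however, \eqref{eq:A} is only an upper bound. We do not
prove a matching lower bound there.

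The second theorem locates the threshold for \eqref{eq:zuber} itself. Let
$\kappa$ be the sum of all hook lengths of $\la$ and $\mu$.

\begin{thm}\label{thm:B}
There is an absolute constant $C_1$ with the following property. If no row
or column of $\la$ or $\mu$ has more than $n/C_1$ cells {\rm(}for
instance, if $m\ge C_1\max(d,e)${\rm)}, then
\[
1-\frac{2\kappa}{n}\le\frac{H_\la H_\mu}{n^s}\,A_{X,Y}(m)
\le\exp\Big(-\frac{\kappa}{4n}\Big).
\]
Hence, in this range, $A_{X,Y}(m)\sim n^s/(H_\la H_\mu)$ if and only if
$\kappa=o(n)$.
\end{thm}

For example, let $X$ consist of $d$ small arches side by side, and let $Y$
be empty. Then the threshold for \eqref{eq:zuber} is $d=o(n^{1/3})$,
whereas \eqref{eq:A2} gives the asymptotics for $d=o(n^{1/2})$.

\medskip
Here is the plan of the proofs and of the paper. Section~\ref{sec:prel}
collects notation and the results that we quote. Chief among them is a
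constant term formula of Di Francesco and Zinn-Justin. In
Section~\ref{sec:ct} we derive from it a formula for two matchings in
which $m$ occurs only as an exponent. For one matching, Fonseca and
Zinn-Justin \cite[Sec.~4.3]{FZ} observed that discarding the quadratic
terms in the integrand leaves the determinant \eqref{eq:det}, and that this
determinant dominates as $m\to\infty$. In Section~\ref{sec:exp} we switch
the quadratic terms on continuously. The resulting differential equation
removes at most two connected pieces from the diagrams at a time. This
leads to an exact expansion of $A_{X,Y}(m)$ in numbers of increasing
tableaux, with uniformly bounded coefficients (Theorem~\ref{thm:exp}). It
takes the place of the expansions in \cite[Theorems~4.2 and~6.7]{CKLN}. We
sum it for large $m$ in Section~\ref{sec:large} and for small $m$ in
Section~\ref{sec:small}, and we deduce Theorem~\ref{thm:B} in
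Section~\ref{sec:B}. Two inequalities for increasing tableaux
(Lemmas~\ref{lem:strip} and~\ref{lem:hook}) are needed on the way. They are
proved in Section~\ref{sec:aux}.

\section{Preliminaries}\label{sec:prel}

\subsection{Matchings and Ferrers diagrams}\label{sec:match}
A non-crossing matching $X$ of $\{1,\dots,2d\}$ is determined by the
sequence $a(X)=(a_1<\dots<a_d)$ of the left ends of its arches. The
sequences which occur are those with $1\le a_l\le 2l-1$, and we call them
\emph{Dyck sequences}. They list the up-steps of Dyck paths. The Ferrers
diagram of $X$ has the rows
\[
\la_i=a_{d+1-i}-(d+1-i),\qquad i=1,\dots,d.
\]
One obtains exactly the diagrams whose cells $(i,j)$ satisfy $i+j\le d$,
and the entrywise order on sequences becomes inclusion of diagrams. For
given $d$ we use matchings, Dyck sequences and diagrams interchangeably as
indices. The \emph{content} of the cell $(i,j)$ is $c=j-i$.

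Let $(X)_m$ be $X$ surrounded by $m$ nested arches, and write
concatenation as a product. By Wieland's theorem,
$A_{X,Y}(m)=A_{(X)_mY}$. The mirror image $Y^*$ of $Y$ has the conjugate
diagram $\mu'$. Our estimates do not change if $\mu$ is conjugated. It
therefore suffices to prove them for
\[
A_{\la,\mu}:=A_{(X)_mY^*}.
\]

\subsection{Increasing tableaux}\label{sec:tab}
We abbreviate $I_\la=\Inc(\la,n-1)$. The filling $i+j-1$ shows that
$I_\la\ge1$ for the diagram of a matching with at most $n$ arches.

Call a filling \emph{row-strict} if it increases strictly along rows and
weakly down columns. By the hook-content formula
\cite[Cor.~7.21.4]{St}, the number of row-strict tableaux of shape $\la$
with entries in $\{1,\dots,t\}$ is
\begin{equation}\label{eq:E}
E_\la(t)=\frac1{H_\la}\prod_{(i,j)\in\la}(t-c).
\end{equation}
Subtracting $i-1$ from row $i$ shows that $I_\la$ counts the row-strict
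tableaux whose entries in row $i$ are at most $n-i$. Read row $i$ as the
list of times at which a lattice path from $(-i,i)$ to
$(\la_i-i,n-\la_i)$ steps to the right. The column condition says that
these paths do not meet. So the Lindstr\"om--Gessel--Viennot formula (see
\cite[Lemma~2.3]{CKLN}) gives
\begin{equation}\label{eq:det}
I_\la=\det\left(\binom{n-i}{\la_i-i+j}\right)_{1\le i,j\le d}.
\end{equation}

\subsection{The constant term formula}
Let $q=\exp(2\pi\sqrt{-1}/3)$ and $U_k=(q^{k+1}-q^{-k-1})/(q-q^{-1})$.
Thus
\[
U_{-1}=0,\qquad U_0=1,\qquad U_{k-1}+U_k+U_{k+1}=0.
\]
Let $a$ be a sequence of $n$ integers and $\pi$ a matching with $n$
arches. The \emph{index} of an arch $(i,j)$ of $\pi$, $i<j$, is
\[
\#\{l:i\le a_l<j\}-\tfrac12(j-i+1).
\]
Let $C_{a,\pi}$ be the product of the numbers $U_{\text{index}}$ over all
arches of $\pi$. Finally, put
\[
W_\ga(z_1,\dots,z_n)=\prod_{i<j}(z_j-z_i)(1+z_j+\ga z_iz_j),
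\]
and let $[z^{a-1}]$ denote the coefficient of $\prod_l z_l^{a_l-1}$.

\begin{thm}[\sc Di Francesco--Zinn-Justin, Cantini--Sportiello]\label{thm:ct}
For $1\le a_1<\dots<a_n\le2n-1$ we have
\[
[z^{a-1}]\,W_1(z_1,\dots,z_n)=\sum_\pi C_{a,\pi}A_\pi.
\]
\end{thm}

For the groundstate of the loop model this is proved in
\cite[Sec.~3 and App.~A]{DZ1}. The coefficients are displayed in the above
form in \cite[Sec.~4.1]{DZ2}. The groundstate equals $(A_\pi)$ by
\cite{CS}. We stress that $a$ need not be a Dyck sequence.

\subsection{Two results on skew diagrams}
For a skew diagram $\theta$, let $\Omega(\theta,t)$ be the number of its
fillings with entries in $\{1,\dots,t\}$ which increase weakly along rows
and columns. This is a polynomial in $t$.

\begin{lem}[{\sc Ferroni--Morales--Panova} {\cite[Prop.~4.1]{FMP}}]\label{lem:fmp}
The coefficient of $t$ in $\Omega(\theta,t)$ is $0$ if $\theta$ is
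disconnected. It is $(p-1)!\,(p'-1)!/(p+p'-1)!$ if $\theta$ is connected
and has $p$ rows and $p'$ columns.
\end{lem}

In the connected case $p+p'-1\le|\theta|$, so the coefficient is at least
$4^{-|\theta|}$.

A \emph{horizontal} (\emph{vertical}) \emph{strip} is a skew diagram with
at most one cell in each column (row).

\begin{lem}\label{lem:oo}
For every diagram $\tau$ and every $k\ge0$,
\[
\sum_{\tau^-}\frac{H_\tau}{H_{\tau^-}}
\le\sum_{i_1\le\dots\le i_k}\tau_{i_1}\cdots\tau_{i_k},
\]
where $\tau/\tau^-$ runs through the horizontal strips with $k$ cells.
\end{lem}

\begin{proof}
By Pieri's rule and the formulas of Okounkov and Olshanski
\cite[Theorems~8.1 and~11.1]{OO}, the left-hand side is the shifted Schur
function
\[
s^*_{(k)}(\tau)=\sum_{i_1\le\dots\le i_k}
(\tau_{i_1}-k+1)(\tau_{i_2}-k+2)\cdots\tau_{i_k}.
\]
Read from the right, the factors start non-negative and drop by at most
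$1$ at a time. So a term with a negative factor also has a zero factor.
\end{proof}

\section{A constant term formula for two matchings}\label{sec:ct}

For $0\le\ga\le1$ consider the following power series in
$u=(u_1,\dots,u_d)$ and $v=(v_1,\dots,v_e)$:
\begin{multline*}
F_\ga=W_\ga(u)\,W_\ga(v)\prod_i(1+u_i)^{m+e}\prod_j(1+v_j)^{m+d}\\
\times\prod_{i,j}(1-\ga u_iv_j)
\left(1-\frac{\ga u_iv_j}{(1+u_i)(1+v_j)}\right).
\end{multline*}
For $\al\in\mathbb Z^d$ and $\be\in\mathbb Z^e$ put
$\Phi_{\al,\be}(\ga)=[u^{\al-1}v^{\be-1}]F_\ga$. This is a polynomial in
$\ga$. It vanishes if some entry of $\al$ or $\be$ is not positive.
Expanding the two Vandermonde determinants in $F_0$ and comparing with
\eqref{eq:det}, we find
\begin{equation}\label{eq:zero}
\Phi_{\la,\mu}(0)=I_\la I_\mu.
\end{equation}
In this section we relate $\Phi_{\la,\mu}(1)$ to FPL configurations. We
begin with some known properties of $C$ (cf.\ \cite[Sec.~3.3]{FZ}).

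\begin{lem}\label{lem:C}
If $a$ is weakly increasing and $C_{a,\pi}\ne0$, then every arch of $\pi$
has non-negative index, and $a(\pi)\le a$ entrywise. For Dyck sequences we
have $C_{\la,\la}=1$, and $C_{\la,\si}=0$ if $\si\not\subseteq\la$ or
$|\la/\si|=1$.
\end{lem}

\begin{proof}
Take a shortest arch of negative index. The arches directly below it have
non-negative index, so its own index is $-1$. Hence $C_{a,\pi}=0$.

Now let all indices be non-negative. There are $n-l+1$ arches starting at
or after $a(\pi)_l$. Adding up the indices of the outermost ones, we see
that at least $n-l+1$ entries of $a$ are $\ge a(\pi)_l$. This gives
$a(\pi)\le a$.

If $a=a(\pi)$, all indices are $0$. If $a(\pi)$ arises from the Dyck
sequence $a$ by changing one entry $x+1$ to $x$, then $(x,x+1)$ is an arch
of index $-1$.
\end{proof}

\begin{prop}\label{prop:two}
For all $m\ge0$,
\[
\Phi_{\la,\mu}(1)=\sum_{\si\subseteq\la,\ \rho\subseteq\mu}
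C_{\la,\si}\,C_{\mu,\rho}\,A_{\si,\rho}.
\]
\end{prop}

\begin{proof}
Let $a$ and $b$ be the Dyck sequences of $\la$ and $\mu$, and let $p=m+d$.
We apply Theorem~\ref{thm:ct} to the sequence
\[
(1,\dots,m,\ m+a_1,\dots,m+a_d,\ 2n-b_e,\dots,2n-b_1).
\]
Its first $p$ entries form a Dyck sequence $\hat a$, and the others exceed
$2p$.

Consider first the right-hand side. Suppose that $\pi$ has an arch $(i,j)$
with $i\le2p<j$, and take the shortest one. Then $i=2p-2f$ and
$j=2p+2f'+1$ for some $f,f'\ge0$. Since $\hat a_l\le2l-1$, at most $f$
entries of $\hat a$ are $\ge i$. Likewise, at most $f'$ of the entries
$2n-b_l$ are $<j$. The index of $(i,j)$ is therefore negative, and $\pi$
does not contribute.

Hence only concatenations $\pi=\pi_1\pi_2$ occur, where $\pi_1$ has $p$
arches. The coefficient of such a $\pi$ is
$C_{\hat a,\pi_1}C_{b,\pi_2^*}$, because $i\le2n-b_l<j$ is equivalent to
$2n+1-j\le b_l<2n+1-i$. By Lemma~\ref{lem:C} we must have
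$\pi_1=(\tilde X)_m$ for some $\tilde X$. The $m$ outer arches have index
$0$, so $C_{\hat a,\pi_1}=C_{a,\tilde X}$. We obtain the sum in the
statement.

On the left-hand side, name the variables
$z_1,\dots,z_m,u_1,\dots,u_d,w_1,\dots,w_e$. Taking the coefficient of
$z_1^0$ removes $z_1$ and gives each other variable $z$ a factor $z(1+z)$.
We then need the coefficient of $z_2^0$, and so on. After $m$ steps we are
left with the coefficient of
$\prod_iu_i^{a_i-1}\prod_jw_{e+1-j}^{2n-m-b_j-1}$ in
\[
W_1(u,w)\prod_i(1+u_i)^m\prod_j(1+w_j)^m.
\]
The substitution $w_{e+1-j}=1/v_j$ turns this polynomial into
\begin{equation}\label{eq:F1}
W_1(u)W_1(v)\prod_i(1+u_i)^m\prod_j(1+v_j)^m
\prod_{i,j}(1-u_iv_j)(1+u_i+v_j),
\end{equation}
multiplied by $\prod_jv_j^{-(2n-m-2)}$. As \eqref{eq:F1} equals $F_1$, the
coefficient is $\Phi_{\la,\mu}(1)$.
\end{proof}

\begin{remark}
Let $d=e=k+1$ and $a=b=(1,\dots,k,2k+1)$, so that $\la=\mu=(k)$ and
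$s=2k$. A matching with a smaller diagram has an arch $(j,j+1)$ with
$k<j\le 2k$, and this arch has index $-1$. Thus
$A_{\la,\mu}=\Phi_{\la,\mu}(1)$. Removing $u_1,\dots,u_k,v_1,\dots,v_k$
from \eqref{eq:F1} as above, we get
\begin{align}
A_{(k),(k)}&=[u^kv^k]\,(1+u)^{n-2}(1+v)^{n-2}(1-uv)(1+u+v)\notag\\
&=\binom{n-1}k^2-\binom{n-2}{k-1}^2-\binom{n-1}{k-1}^2+\binom{n-2}{k-2}^2
\notag\\
&\le\Big(1-\frac{s^2}{4n^2}\Big)I_{(k)}^2.\label{eq:rows}
\end{align}
This holds for all $n\ge 2k+2$, and it shows that \eqref{eq:A2} is sharp.
\end{remark}

We also need a bound for the inverse of the unitriangular matrix
$C=(C_{\la,\si})$. The proof passes through the spin basis, as in
\cite[App.~B]{DZ1}. The recursion \eqref{eq:rec} is the familiar one for
Grassmannian Kazhdan--Lusztig polynomials \cite{LS}.

\begin{lem}\label{lem:inv}
For $\si\subseteq\la$ we have $|(C^{-1})_{\la,\si}|\le8^{|\la/\si|}$.
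\end{lem}

\begin{proof}
For a Dyck sequence $a$ of length $d$ put
\[
S_{a,\pi}=\sum_{\eta\in\{0,1\}^d}(-q)^{\eta_1+\dots+\eta_d}\,C_{a-\eta,\pi}.
\]
Lowering an entry from $x$ to $x-1$ affects only the index of the arch
which has $x$ as an end. The index changes by $-1$ if $x$ is the left end,
and by $+1$ if $x$ is the right end. We use this in two ways.

First, if a sequence contains $x$ twice, then its row of coefficients
$C_{\cdot,\pi}$ is minus the sum of the rows of the two sequences in which
one or both copies are lowered by $1$. Sequences containing $0$ have a zero
row, by Lemma~\ref{lem:C}. Applying this rule to $a-\eta$ until all entries
are distinct, we get $S=RC$ for some matrix $R$. The entries of the sorted
sequence never increase in this process. Hence $R_{\la,\si}=0$ unless
$\si\subseteq\la$. If $|\la/\si|=k$, then at most $2^k$ vectors $\eta$ lead
to $\si$, each in at most $2^k$ ways. So $|R_{\la,\si}|\le4^k$.

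Second, the sum defining $S_{a,\pi}$ factors over the arches. An arch of
index $h$ with both ends in $a$ contributes
$(1+q^2)U_h-q(U_{h-1}+U_{h+1})=0$. If there is no such arch, then every
arch has exactly one end in $a$. It then contributes $1$ if this is the
left end, and $-q$ otherwise. Thus $S_{a,\pi}$ is the coefficient of
$y_a:=\prod_l y_{a_l}$ in
\[
f_\pi=\prod_{(i,j)\in\pi}(y_i-qy_j).
\]
In particular $S$ is unitriangular, and
$y_a\equiv\sum_\pi(S^{-1})_{\pi,a}f_\pi$ modulo the monomials which do not
come from Dyck sequences.

Suppose that $i\in a$ and $i+1\notin a$. Let $a^+$ be $a$ with $i$ replaced
by $i+1$. Then $y_a=(y_i-qy_{i+1})\,y_a/y_i+q\,y_{a^+}$. A path which goes
below the axis still does so after an adjacent pair of opposite steps is
inserted. Therefore
\begin{equation}\label{eq:rec}
(S^{-1})_{\pi,a}=(S^{-1})_{\pi^-,a^-}+q\,(S^{-1})_{\pi,a^+}.
\end{equation}
Here the minus sign indicates that the points $i,i+1$ are deleted. The
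first term is present only if $(i,i+1)$ is an arch of $\pi$, and the second
only if $a^+$ is a Dyck sequence.

Let $\pi$ and $a$ have the diagrams $\la\supsetneq\si$, and choose $i$ so
that passing to $a^+$ adds a cell of $\la/\si$. Then the Dyck path of $a$
lies strictly above that of $\pi$ at abscissa $i$. So in both terms of
\eqref{eq:rec} there are fewer than $|\la/\si|$ cells between the two
paths. By induction, $|(S^{-1})_{\la,\si}|\le2^{|\la/\si|}$.

Finally, $C^{-1}=S^{-1}R$, and there are at most $2^{|\la/\si|}$ diagrams
between $\si$ and $\la$.
\end{proof}

\section{An expansion in numbers of increasing tableaux}\label{sec:exp}

From now on $\nu=(\la,\mu)$ and $\omega=(\si,\rho)$ denote pairs of
diagrams, ordered by inclusion in both components. We write
$I_\omega=I_\si I_\rho$, and $\nu/\omega$ for the disjoint union of
$\la/\si$ and $\mu/\rho$.

\begin{thm}\label{thm:exp}
There are an absolute constant $B\ge1$ and numbers $K_{\nu,\omega}$, not
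depending on $m$, such that for all $m\ge0$
\begin{equation}\label{eq:exp}
A_\nu=I_\nu+\sum_{\omega\subseteq\nu,\ |\nu/\omega|\ge2}
K_{\nu,\omega}\,I_\omega ,
\end{equation}
and such that, with $k=|\nu/\omega|$,
\begin{equation}\label{eq:K}
|K_{\nu,\omega}|\le B^k\,\Omega\big(\nu/\omega,\lceil\sqrt k\,\rceil+1\big).
\end{equation}
\end{thm}

In view of \eqref{eq:det}, this contains the polynomiality theorems of
\cite{CKLN} and \cite{Ai}. It also shows that the polynomials $A_{X,Y}(m)$
and $I_\la I_\mu$ share their two highest coefficients.

For the proof we must express $\Phi_{\al,\be}$, for unordered $\al$, in
terms of Dyck sequences. The rule resembles the straightening of
Hall--Littlewood polynomials.

\begin{lem}\label{lem:str}
Let $\al$ arise from the Dyck sequence $a$ of $\la$ by lowering $p$ of its
entries, by a total amount $k_0$. Then
\[
\Phi_{\al,\be}(\ga)=\sum_{\si\subseteq\la}\vartheta_\si(\ga)\,
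\Phi_{\si,\be}(\ga),
\]
where the polynomials $\vartheta_\si$ depend neither on $\be$ nor on $m$,
and $|\vartheta_\si|\le125^{|\la/\si|}$ on $[0,1]$. If $\vartheta_\si\ne0$,
then $\la/\si$ has
\begin{enumerate}
\item at least $k_0$ cells,
\item a cell of content $a_l-1-d$ for each lowered entry $a_l$,
\item at most $p$ connected components.
\end{enumerate}
The same holds for the second index.
\end{lem}

\begin{proof}
The series $(1+u_i+\ga u_iu_{i+1})F_\ga$ is antisymmetric in $u_i$ and
$u_{i+1}$. Write $(P,Q)$ for $\Phi_{\al,\be}$ with $\al_i=P$,
$\al_{i+1}=Q$ and all other entries fixed. Then
$(P,Q)+(P-1,Q)+\ga\,(P-1,Q-1)$ is antisymmetric in $P$ and $Q$. Hence
\begin{align*}
(P,P)&=-(P-1,P)-\ga\,(P-1,P-1),\\
(P,Q)&=-(Q,P)-(P-1,Q)-(Q-1,P)\\
&\qquad-\ga\,(P-1,Q-1)-\ga\,(Q-1,P-1)\qquad(P>Q).
\end{align*}
We apply these rules repeatedly, always at the smallest $i$ with
$\al_i\ge\al_{i+1}$, and we discard sequences with a non-positive entry.
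Passing to one term of a right-hand side is called a \emph{move}. A move
may exchange the two entries, and it may lower each of them by $1$.

Call $h<l$ an inversion if $\al_h\ge\al_l$. Initially there are at most
$k_0$ inversions. An exchange removes one. Lowering $\al_i$ or $\al_{i+1}$
by $1$ creates at most two, since $\al_1<\dots<\al_{i-1}$. Consider a
succession of moves after which the sum of the entries is smaller by $k$
than that of $a$. It contains at most $k$ moves which lower something, and
at most $2k$ other moves. So the process terminates, and a given $\si$ is
reached in at most $5^{3|\la/\si|}$ ways. This proves the bound.

To obtain the other assertions, we follow the function
\[
\phi(x)=\#\{l:\al_l\le x\}-\#\{l:a_l\le x\}.
\]
It is non-negative, and it can only grow under a move. So we end with a
Dyck sequence whose diagram $\si$ lies in $\la$. At that point $\phi(x)$ is
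the number of cells of $\la/\si$ of content $x-d$. This gives (1) and (2).

The components of $\la/\si$ correspond to the maximal intervals in the
support of $\phi$. Initially there are at most $p$ such intervals. We show
that a move creates no new one.

We claim that, whenever $\phi(x)=0$, the entries $\le x$ form an initial
segment of $\al$. This is true at the start. Suppose that $\phi(x)=0$ after
a move on $P\ge Q$. Then $\phi(x)=0$ before the move, which rules out
$Q\le x<P$, and no entry has passed from $x+1$ to $x$. So the positions of
the entries $\le x$ are unchanged, and the claim follows.

A move increases $\phi$ only at $P-1$ or $Q-1$. If $P>Q$, then the claim
shows that the support already contains $Q,\dots,P-1$. If $P=Q$, then
$\phi(P)\ge\phi(P-1)+1$, so the support contains $P$. In both cases any new
point is adjacent to the old support. This proves (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
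The logarithmic derivative of $F_\ga$ with respect to $\ga$ has one summand
for each pair of variables. The summands are
\[
\frac{u_iu_j}{1+u_j+\ga u_iu_j},\qquad
\frac{v_iv_j}{1+v_j+\ga v_iv_j},\qquad
-\frac{u_iv_j}{1-\ga u_iv_j}-\frac{u_iv_j}{1+u_i+v_j+(1-\ga)u_iv_j}.
\]
Each is divisible by its two variables. The absolute values of its
coefficients in degree $k_0$ add up to at most $3^{k_0}$, as comparison
with $2t^2/(1-2t-t^2)$ shows. Multiplying $F_\ga$ by one of the monomials
amounts to lowering two entries of the index of $\Phi$. Lemma~\ref{lem:str}
therefore yields
\begin{equation}\label{eq:ode}
\frac{d}{d\ga}\Phi_\nu(\ga)
=\sum_{\omega\subseteq\nu}M_{\nu,\omega}(\ga)\,\Phi_\omega(\ga),
\end{equation}
where $M$ does not depend on $m$. Moreover, $M_{\nu,\omega}=0$ unless
$\nu/\omega$ has $k\ge2$ cells and at most two components. By part (2) of
the lemma, at most $k^2$ pairs of variables contribute to a given $\omega$.
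Hence
\[
|M_{\nu,\omega}(\ga)|\le k^2\,3^{k+1}\,125^k\le B_0^k
\]
for an absolute constant $B_0\ge2$.

Next we find a majorant whose powers can be computed. Let
$Z_{\nu,\omega}=1$ if $\omega\subseteq\nu$, and $Z_{\nu,\omega}=0$
otherwise. Put $L=\log Z$. Then
\[
(\exp tL)_{\nu,\omega}=(Z^t)_{\nu,\omega}=\Omega(\nu/\omega,t).
\]
By Lemma~\ref{lem:fmp}, the entries of $L$ are non-negative, and
$L_{\nu,\omega}\ge4^{-|\nu/\omega|}$ if $\nu/\omega$ is non-empty and
connected.

If $M_{\nu,\omega}\ne0$, then we can pass from $\nu$ to $\omega$ by
removing two non-empty connected skew diagrams in turn. This is clear if
there are two components. If there is only one, we first remove its bottom
row, or its last cell if it has a single row. Consequently
\[
|M_{\nu,\omega}(\ga)|\le(4B_0)^{|\nu/\omega|}\,(L^2)_{\nu,\omega}.
\]

The solution of \eqref{eq:ode} is $\Phi(1)=V\Phi(0)$, where $V$ is the
finite sum
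\[
V=\sum_{j\ge0}\ \int_{1>\ga_1>\dots>\ga_j>0}
M(\ga_1)\cdots M(\ga_j)\,d\ga_1\cdots d\ga_j.
\]
Let $g$ be a positive integer with $|\nu/\omega|\le g^2$. Then
$(L^{2j})_{\nu,\omega}$ vanishes unless $2j\le g^2$, and in that case
$1/j!\le(2j)^j/(2j)!\le g^{2j}/(2j)!$. With $B=4B_0$ we get
\begin{equation}\label{eq:V}
|V_{\nu,\omega}|\le B^{|\nu/\omega|}\sum_j\frac{(L^{2j})_{\nu,\omega}}{j!}
\le B^{|\nu/\omega|}\,(Z^g)_{\nu,\omega}.
\end{equation}

By \eqref{eq:zero} and Proposition~\ref{prop:two}, we have
$A_\nu=\sum_\omega K_{\nu,\omega}I_\omega$ with
$K=(C^{-1}\otimes C^{-1})V$. Both factors are unitriangular, and their
entries vanish when $|\nu/\omega|=1$ (for the first factor, see
Lemma~\ref{lem:C}). The same is then true of $K$, which gives
\eqref{eq:exp}. By Lemma~\ref{lem:inv}, the entries of the first factor are
bounded by $B^{|\nu/\omega|}Z_{\nu,\omega}$. Together with \eqref{eq:V} for
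$g=\lceil\sqrt k\,\rceil$, this gives \eqref{eq:K}.
\end{proof}

\section{Proof of Theorem~\ref{thm:A} for $m$ large enough}\label{sec:large}

To sum \eqref{eq:exp}, we need to know how $I_\si$ changes when a strip is
removed.

\begin{lem}\label{lem:strip}
Let $x\ge1$, and suppose that no row or column of $\si$ has more than
$n/(4x)$ cells. Then
\[
\sum_{\si^-}x^{|\si/\si^-|}I_{\si^-}\le\exp(6x|\si|/n)\,I_\si,
\]
where $\si/\si^-$ runs through all horizontal strips. The same holds for
vertical strips.
\end{lem}

The proof is given in Section~\ref{sec:aux}. Put $\ep=s/n$.

\begin{lem}\label{lem:sum}
Let $x\ge1$, and suppose that no row or column of $\la$ or $\mu$ has more
than $n/(4x)$ cells. Then, for every positive integer $g$,
\[
\sum_{\omega:\ |\nu/\omega|\le g^2}
x^{|\nu/\omega|}\,\Omega(\nu/\omega,g+1)\,I_\omega
\le\exp(24gx\ep)\,I_\nu.
\]
\end{lem}

\begin{proof}
For a cell of $\nu/\omega$, let $\delta$ be the number of cells of
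$\nu/\omega$ which precede it on its diagonal. The function $\delta$
increases weakly along rows and columns. We have $\delta\le g-1$, since
$\delta+1$ cells on a diagonal span a square contained in $\nu/\omega$.

Add $\delta$ to a filling counted by $\Omega(\nu/\omega,g+1)$. The result
is a weakly increasing filling with entries at most $2g$, in which no entry
occurs twice on a diagonal. So the cells of one diagram with a given entry
form a skew diagram $\tau/\tau^-$ with $\tau_{i+1}\le\tau^-_i+1$ for all
$i$. The diagram with rows $\max(\tau^-_i,\tau_i-1)$ cuts it into an inner
horizontal strip and an outer vertical strip.

The fillings therefore inject into the chains from $\omega$ to $\nu$ which
consist of $4g$ strips, alternately horizontal and vertical. Now apply
Lemma~\ref{lem:strip} $4g$ times to each of the two diagrams, starting with
the innermost strip.
\end{proof}

Let $x_0=8B$.

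\begin{proof}[Proof of Theorem~\ref{thm:A} if no row or column is longer
than $n/(4x_0)$]
We may assume that $s>0$. Put
\[
\Sigma_k=\sum_{|\nu/\omega|=k}|K_{\nu,\omega}|\,I_\omega ,
\]
so that $|A_\nu-I_\nu|\le\sum_{k\ge2}\Sigma_k$. We combine \eqref{eq:K}
with Lemma~\ref{lem:sum} for $g=\lceil\sqrt k\,\rceil\le2\sqrt k$. For
every $x$ allowed in that lemma, we obtain
\begin{equation}\label{eq:layer}
\Sigma_k\le(B/x)^k\exp\big(48x\ep\sqrt k\,\big)\,I_\nu .
\end{equation}

Let $B_1=4B\exp(12)$, and suppose first that $\ep\le1/(2B_1)$. No row or
column has more than $s$ cells, so we may take $x=1/(4\ep)$. This gives
$\Sigma_k\le(B_1\ep)^kI_\nu$, and hence
$|A_\nu/I_\nu-1|\le2B_1^2\ep^2$.

If $\ep>1/(2B_1)$, we take $x=x_0$. Since
$48x_0\ep\sqrt k\le k+(24x_0\ep)^2$ and $8>\exp(2)$, we get
\begin{equation}\label{eq:layer2}
\Sigma_k\le\exp\big(-k+(24x_0\ep)^2\big)\,I_\nu .
\end{equation}
Hence $|A_\nu/I_\nu-1|\le\exp((24x_0\ep)^2)$.

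In both cases $|A_\nu/I_\nu-1|\le\exp(C_0\ep^2)-1$, provided that $C_0$ is
large enough.
\end{proof}

\section{Proof of Theorem~\ref{thm:A} for small $m$}\label{sec:small}

Now suppose that $\la$ and $\mu$ together have $r_0\ge1$ rows and columns
longer than $n/(4x_0)$. We take $C_0\ge4x_0$, so that $r_0\le r$. A bar
will indicate that the first $r_0$ rows and the first $r_0$ columns of a
diagram have been deleted. In passing from $\nu$ to $\bar\nu$ we delete at
most $4r_0$ lines, each with fewer than $n$ cells. Lemma~\ref{lem:sum}
applies to $\bar\nu$ with $x=x_0$.

Fix $k$ with $2\le k\le s$, and let $g=\lceil\sqrt k\,\rceil$. Then
$g\le n$. The sum of $\Omega(\nu/\omega,g+1)I_\omega$ over all $\omega$ with
$|\nu/\omega|=k$ counts the following objects: a weakly increasing filling
of $\nu$ by $0,1,\dots,g+1$ with $k$ non-zero entries, together with a
strictly increasing filling of its zero cells by numbers in
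$\{1,\dots,n-1\}$.

Restricting such an object to $\bar\nu$ gives an object of the same kind
with $\bar k$ non-zero entries, where $k-4r_0n\le\bar k\le k$. On a deleted
line there are at most $4^n$ possibilities for the first filling, and at
most $2^n$ for the second. Also $x_0^k\le x_0^{4r_0n}x_0^{\bar k}$. So the
argument which led to \eqref{eq:layer2} now gives
\begin{equation}\label{eq:layer3}
\Sigma_k\le(8x_0)^{4r_0n}\exp\big(-k+(24x_0\ep)^2\big)\,I_{\bar\nu}.
\end{equation}

It remains to compare $I_{\bar\nu}$ with $I_\nu$. Let $T$ be a tableau
counted by $I_{\bar\la}$, placed on the cells $(i,j)$ of $\la$ with
$i,j>r_0$. Define $\tilde T(i,j)=\max(T(i,j),\,i+j-1)$ on these cells, and
$\tilde T(i,j)=i+j-1$ on the other cells of $\la$. Then $\tilde T$ is
counted by $I_\la$.

The function $T(i,j)-(i+j-1)$ increases weakly along rows and columns, and
it is at least $-2r_0$. Where it is non-negative, we have $T=\tilde T$.
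Thus $T$ is determined by $\tilde T$ and by the $2r_0$ subdiagrams of
$\bar\la$ on which this function is at most $-1,-2,\dots,-2r_0$. As
$\bar\la$ has at most $4^n$ subdiagrams, we get
$I_{\bar\la}\le4^{2r_0n}I_\la$. The same holds for $\mu$.

Inserting this in \eqref{eq:layer3} and summing over $k$, we find
\[
|A_\nu/I_\nu-1|\le(32x_0)^{4rn}\exp\big((24x_0\ep)^2\big).
\]
Since $rn\ge1$, this implies \eqref{eq:A} for $C_0$ large enough. If
$s\le n/C_0$, then $r=0$, and \eqref{eq:A2} follows. The proof of
Theorem~\ref{thm:A} is complete.\qed

\begin{remark}
We do not claim that the term $rn$ in \eqref{eq:A} is optimal, but it
cannot be omitted. Let $m=0$, let $Y$ be empty, and let $X$ consist of
$n-2$ nested arches with one small arch on each side. Then
$\la=(n-1,1^{n-2})$, $s=2n-3$ and $I_\la=1$. On the other hand, a rotation
of $X$ has the diagram $(1)$. So $A_X=n-1$ by \eqref{eq:exp}.
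\end{remark}

\section{Proof of Theorem~\ref{thm:B}}\label{sec:B}

We use the following product bounds, which are proved in
Section~\ref{sec:aux}.

\begin{lem}\label{lem:hook}
If $\la_1+\la_1'\le n$, then
\[
\frac1{H_\la}\prod_{(i,j)\in\la}(n+1-i-j)\le I_\la
\le\frac1{H_\la}\prod_{(i,j)\in\la}(n-j).
\]
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $C_1=16C_0$ and $y=\kappa/n$. Recall that the hook lengths of a diagram
have the same sum as the numbers $i+j-1$. We apply Lemma~\ref{lem:hook} to
$\la$ and $\mu$. For the upper bound we apply it to their conjugates as
well, and take the geometric mean. This gives
\begin{equation}\label{eq:Ibound}
1-y\le\frac{H_\la H_\mu}{n^s}\,I_\la I_\mu\le\exp(-y/2).
\end{equation}

Each diagram has at most $n/C_1$ rows. By the Cauchy--Schwarz inequality,
\[
\kappa\ge\frac12\sum_i(\la_i^2+\mu_i^2)\ge\frac{C_1s^2}{4n},
\]
that is, $C_0s^2/n^2\le y/4$. As $r=0$, Theorem~\ref{thm:A} yields
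\[
2-\exp(y/4)\le\frac{A_{X,Y}(m)}{I_\la I_\mu}\le\exp(y/4).
\]
Together with \eqref{eq:Ibound}, this gives the upper bound. The lower
bound is trivial if $y>1/2$. Otherwise $2-\exp(y/4)\ge1-y$, and
$(1-y)^2\ge1-2y$.
\end{proof}

\section{Auxiliary results for increasing tableaux}\label{sec:aux}

In both proofs below we regard $I_\si$ as the number of row-strict tableaux
whose entries in row $i$ are at most $n-i$ (see Section~\ref{sec:tab}).
Equivalently, $I_\si$ counts the chains of $n-1$ vertical strips from
$\emptyset$ to $\si$ in which the $p$-th strip lies in the first $n-p$
rows. Strips may be empty.

\begin{proof}[Proof of Lemma~\ref{lem:strip}]
Since $I_\si=I_{\si'}$, it suffices to treat horizontal strips.

We first describe how to move a horizontal strip inwards through a vertical
one. Consider the ways of cutting a skew diagram into an inner vertical
strip and an outer horizontal strip of given sizes. By Pieri's rules and
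the commutativity of symmetric functions, there are equally many ways of
cutting it into an inner horizontal strip and an outer vertical strip of
the same respective sizes. Fix a bijection for each connected skew diagram,
and apply these bijections component by component.

If the old vertical strip lies in the first $h$ rows, then the new one lies
in the first $h+1$ rows. Indeed, a component which misses the old vertical
strip also misses the new one. A component which meets the old one cannot
reach row $h+2$. Otherwise it would contain two vertically adjacent cells
in rows $h+1$ and $h+2$, and both would belong to the horizontal strip.

We may assume that $\si\ne\emptyset$. Let $D=\max(\si_1,\si_1')$ and
$t=n-D$. The first $t$ strips of a chain are then unrestricted. Take a
chain counted by $I_{\si^-}$, append the horizontal strip $\si/\si^-$, and
move this strip inwards through the strips numbered $n-1,\dots,t+1$. This
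operation is injective. It produces
\begin{itemize}
\item a chain of $t$ vertical strips from $\emptyset$ to some $\tau^-$,
\item a horizontal strip $\tau/\tau^-$ with $|\si/\si^-|$ cells,
\item a chain of vertical strips from $\tau$ to $\si$, numbered
$p=t+1,\dots,n-1$, in which strip $p$ lies in the first $n+1-p$ rows.
\end{itemize}
Let $\psi(\tau)$ be the number of chains of the last kind. Then
\begin{equation}\label{eq:psi}
\sum_{\si^-}x^{|\si/\si^-|}I_{\si^-}
\le\sum_{\tau\subseteq\si}\psi(\tau)\sum_{\tau^-}x^{|\tau/\tau^-|}E_{\tau^-}(t),
\qquad
\sum_{\tau\subseteq\si}\psi(\tau)E_\tau(t-1)\le I_\si .
\end{equation}
For the second inequality, renumber strip $p$ as $p-1$ and add an empty
last strip.

Every cell of $\si$ satisfies $t-1-c\ge n-2D\ge n/2$. Hence, by
\eqref{eq:E},
\[
\frac{E_{\tau^-}(t)}{E_\tau(t-1)}
\le\Big(1+\frac2n\Big)^{|\tau|}\Big(\frac2n\Big)^{|\tau/\tau^-|}
\frac{H_\tau}{H_{\tau^-}}.
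\]
Using Lemma~\ref{lem:oo} and $2x\tau_i/n\le1/2$, we obtain
\[
\sum_{\tau^-}x^{|\tau/\tau^-|}\frac{E_{\tau^-}(t)}{E_\tau(t-1)}
\le\Big(1+\frac2n\Big)^{|\tau|}\prod_i\frac1{1-2x\tau_i/n}
\le\exp\Big(\frac{(2+4x)|\si|}n\Big).
\]
Since $x\ge1$, the lemma follows from \eqref{eq:psi}.
\end{proof}

The last proof uses the FKG inequality \cite{FKG}: under the uniform
measure on a finite distributive lattice, conditioning on an increasing
event does not raise the probability of a decreasing event. We apply it to
the row-strict tableaux of a given shape with bounded entries, ordered
entrywise. Other bounds for order polynomials have been derived from the
FKG inequality by Chan, Pak and Panova \cite{CPP}.

\begin{proof}[Proof of Lemma~\ref{lem:hook}]
Choose uniformly a row-strict tableau of shape $\la$ with entries at most
$n-1$. For $1\le p<\la_1'$, let $\mathcal E_p$ be the event that the entry
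$n-p$ does not occur below row $p$. Then
\begin{equation}\label{eq:prob}
I_\la=E_\la(n-1)\prod_p
\Pr(\mathcal E_p\mid\mathcal E_1,\dots,\mathcal E_{p-1}).
\end{equation}

Fix $p$ and put $N=n-p$. Condition on the positions of all entries larger
than $N$, chosen so that $\mathcal E_1,\dots,\mathcal E_{p-1}$ hold. What
remains is a uniform tableau with entries at most $N$. Its shape $\tau$
agrees with $\la$ from row $p$ on. For a cell of content $c$ put
\[
\xi_p(c)=\frac{N-1-c}{N-c}.
\]
This is positive for all cells of $\la$, because $\la_1+\la_1'\le n$. We
claim that the conditional probability $\mathsf P$ of $\mathcal E_p$
satisfies
\begin{equation}\label{eq:claim}
\prod_{(i,j)\in\la,\ \la_j'>p}\xi_p(c)\ \le\ \mathsf P\ \le
\prod_{(i,j)\in\la,\ i>p}\xi_p(c).
\end{equation}

For the upper bound, condition further on the first $p$ rows. The rows
below form a uniform tableau, conditioned on an increasing event. In their
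own diagram the contents are $c+p$. By the FKG inequality and \eqref{eq:E},
the probability that they avoid $N$ is at most
\[
\prod_{i>p}\Big(1-\frac1{N-c-p}\Big)\le\prod_{i>p}\xi_p(c).
\]

For the lower bound, let $w=\la_{p+1}$. The first $w$ columns of $\tau$ are
exactly the columns of $\la$ of length greater than $p$. The event
$\mathcal E_p$ says that they avoid $N$. Condition on these columns, and
subtract $w$ from all entries to their right. We get a uniform tableau with
entries at most $N-w$ and contents $c-w$, conditioned on an increasing
event. So the columns on the right avoid $N$ with probability at most
$\prod_{(i,j)\in\tau,\,j>w}\xi_p(c)$. The whole tableau avoids $N$ with
probability $\prod_{(i,j)\in\tau}\xi_p(c)$. Therefore
\[
\prod_{(i,j)\in\tau}\xi_p(c)\le\mathsf P\prod_{(i,j)\in\tau,\ j>w}\xi_p(c),
\]
and \eqref{eq:claim} is proved.

Now insert \eqref{eq:E} and \eqref{eq:claim} in \eqref{eq:prob}. For each
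cell the product over $p$ telescopes. In the upper bound, the cell $(i,j)$
contributes $n-i-c=n-j$. In the lower bound it contributes
$n-\la_j'-j+i$. Replacing $i$ by $\la_j'+1-i$ in each column turns this
into $n+1-i-j$.
\end{proof}

\end{document}
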